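\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cG}{{\cal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}
\title{Condensation in a Discrete Schr\"odinger Equation with Saturable Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the microcanonical equilibrium of the saturable discrete nonlinear Schr\"odinger (DNLS) equation above the infinite-temperature line, in every dimension $d$. Earlier work [Phys. Rev. E {\bf 87}, 044901 (2013)] classified this region as non-Gibbsian, and later computations [Phys. Rev. E {\bf 95}, 052135 (2017)] indicated a localization transition inside it. We prove that one critical curve divides the region, that the chemical potential reaches the band edge on this curve, and that the transition is continuous. Below the curve, a lattice of $N$ sites is in a negative-temperature Gibbs state and all intensities are $O(\ln N)$. Above it, a finite fraction of the norm collects in a single spherical droplet with a Bessel profile and a radius of order $(N/\ln N)^{1/(d+2)}$. We obtain the radius and the entropy cost of the droplet with their exact leading constants.
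\end{abstract}
\maketitle

Nonlinear lattices with two conserved quantities can localize for purely entropic reasons. When no homogeneous thermal state can hold the prescribed amounts of both quantities, the surplus of one of them gathers in a small part of the lattice. An equilibrium theory of this effect should say where it begins and what the localized object looks like.

These questions have mostly been studied for power nonlinearities. Rasmussen {\it et al.} \cite{KOR} placed the onset of localization in the cubic DNLS at infinite temperature, and Rumpf \cite{rumpf} explained it by entropy maximization. When the hopping is neglected, the surplus energy is known to occupy one site \cite{chatterjee,GILM}. Soliton formation has also been established for focusing Gibbs measures with size-dependent couplings, on lattices \cite{CK,DKK} and in the continuum \cite{FHT}.

Less is known for the saturable DNLS, which models photorefractive waveguide arrays. Samuelsen, Khare, Saxena and Rasmussen \cite{SKSR} calculated its infinite-temperature line, which is the same in all dimensions \cite{CEF}. They described the region above the line as non-Gibbsian and associated it with excitations a few sites wide. Buonsante, Franzosi and Smerzi \cite{BFS} then noted that the energy density is bounded above. They found numerically that the transfer integral method works in a range of negative temperatures, and they attributed its eventual failure to a localization transition, which they also saw in simulations. To our knowledge this transition has not been proved, and the size, shape and entropy of the localized state on a large lattice have not been derived.

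Here we settle these questions in every dimension, without assuming weak coupling or weak nonlinearity. We write the Gibbs measure as a mixture of Gaussians with a log-concave mixing law, a device used by Brydges and Spencer for gradient fields \cite{BS}. As in Refs.~\cite{CK,DKK}, we separate large amplitudes from the background by a threshold. The droplet is selected by the variational problem that Donsker and Varadhan found for diffusion among traps \cite{DV}, and related logarithmic corrections occur for random potentials \cite{BK}. Spatially extended condensates of another kind are known in mass transport models \cite{EHM}.

We consider
\be
i\dot\psi_x+\sum_{y\sim x}\psi_y-\frac{\nu\psi_x}{1+|\psi_x|^2}=0,\qquad \nu>0,
\label{dnls}
\ee
on the periodic lattice $(\mathbb Z/n\mathbb Z)^d$ with $N=n^d$ sites, where $y\sim x$ denotes nearest neighbors. Let $A_x=|\psi_x|^2$ and $(L\psi)_x=\sum_{y\sim x}(\psi_x-\psi_y)$, and put
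\[
\cA=\|\psi\|^2=\sum_xA_x,\qquad D=(\psi,L\psi)=\sum_{\rm bonds}|\psi_x-\psi_y|^2,\qquad V=\sum_x\ln(1+A_x).
\]
The dynamics conserves the norm $\cA$ and the Hamiltonian
\be
\cH=\sum_{\rm bonds}(\psi_x^*\psi_y+\psi_x\psi_y^*)-\nu V=2d\cA-\cE,\qquad \cE=D+\nu V\ge0 .
\ee
We write $a$, $h$ and $\eps=2da-h$ for the densities of $\cA$, $\cH$ and $\cE$. Energies $h>2da$ are inaccessible. The infinite-temperature line of Ref.~\cite{SKSR} is
\be
h_0(a)=-\nu\int_0^\infty e^{-t}\ln(1+at)\,dt=-\nu e^{1/a}E_1(1/a),
\label{h0}
\ee
and our subject is the region $h_0(a)<h<2da$.

We begin with the grand-canonical weight $e^{-\beta(\cH+\mu\cA)}$ at $\beta<0$. With $b=-\beta$, $m=\beta(\mu+2d)$ and $\kappa=b\nu$, it defines the measure
\be
P(d\psi)=Z^{-1}e^{-K}d\psi,\qquad K=b\cE+m\cA=bD+m\cA+\kappa V,
\label{P}
\ee
where $d\psi$ is Lebesgue measure on $\mathbb C^N$. Averages in $P$ are written $\av{\cdot}$. For large $N$ the partition function $Z$ is finite when $b>0$ and $m\ge0$. This includes the band edge $\mu=-2d$, where $m=0$.

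Inserting
\be
(1+A_x)^{-\kappa}=\frac1{\Gamma(\kappa)}\int_0^\infty\omega_x^{\kappa-1}e^{-\omega_x(1+A_x)}d\omega_x
\ee
at each site gives a joint law for $\psi$ and a potential $\omega$. Given $\psi$, the $\omega_x$ are independent gamma variables of shape $\kappa$ and rate $1+A_x$, so that $\av{\omega_x}\le\kappa$. Given $\omega$, the field $\psi$ is a centered complex Gaussian with covariance
\be
G=(bL+m+\omega)^{-1},
\ee
where $\omega$ is regarded as a diagonal matrix. The marginal density of $\omega$ is proportional to $\det G\,\prod_x\omega_x^{\kappa-1}e^{-\omega_x}$. Since matrix inversion is convex and decreasing,
\be
\av G\ge(bL+m+\kappa)^{-1},\qquad G\le 1/m .
\label{Gbounds}
\ee

Let $p_N(b,m)=N^{-1}\ln Z$. Throughout, $c$ and $C$ denote positive constants independent of $N$. Appendix~\ref{appP} shows that $p_N$ has a limit $p$ and that, for large $N$,
\be
c\le\operatorname{Hess}p_N\le C,\qquad |p_N-p|\le C\,\frac{\ln N}{n},
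\label{hess}
\ee
uniformly on compact subsets of $\{b>0,\ m\ge0\}$. Thus $p$ is strictly convex and continuously differentiable up to $m=0$. The mean densities $\av\cA/N$ and $\av\cE/N$ converge locally uniformly to $\bar a=-\partial_mp$ and $\bar\eps=-\partial_bp$. In particular the band-edge values
\be
a_c(b)=\bar a(b,0),\qquad \eps_c(b)=\bar\eps(b,0)
\ee
are finite in every dimension. A Gibbs state at a given negative temperature can therefore hold only a limited norm.

Both functions decrease strictly from $\infty$ to $0$. To see this, set $m=0$ and $\phi=\sqrt b\,\psi$. The on-site term becomes $b\nu\ln(1+|\phi_x|^2/b)$, whose derivative with respect to $|\phi_x|^2$ increases with $b$. By the correlation inequality of Appendix~\ref{appP}, $b\,a_c(b)$ is nonincreasing. By Eq.~(\ref{Gbounds}) it is at least
\be
g=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac1{\nu+2\sum_i(1-\cos k_i)} .
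\ee
This proves the claim for $a_c$. For $\eps_c$ it follows from strict convexity and the bounds $1/b\le\eps_c\le1/b+\nu a_c$, which are consequences of the virial identity (\ref{virial}). Hence the equations
\be
a=a_c(b),\qquad h_c=2d\,a_c(b)-\eps_c(b),\qquad 0<b<\infty,
\label{hc}
\ee
define a continuous curve $h_c(a)$ for all $a>0$.

Now fix $a$ and let $b_*$ solve $a_c(b_*)=a$. For $0<b\le b_*$ there is a unique $m(b)\ge0$ with $\bar a(b,m(b))=a$, because $\bar a$ decreases strictly in $m$ and is at most $1/m$. This function is continuous and vanishes only at $b_*$. By strict convexity, $\bar\eps(b,m(b))$ decreases strictly in $b$.

As $b\to0$, Eq.~(\ref{Gbounds}) forces $m(b)\to1/a$. It also gives $\av G\to a$ in operator norm and $G_{xx}\to a$ in mean, uniformly in $N$. Therefore $\av D/N\to2da$, the intensity $A_x$ becomes exponential with mean $a$, and $\bar\eps\to2da-h_0(a)$. We conclude that
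\be
h_0(a)<h_c(a)<2da\qquad\text{for all }a>0 .
\ee
The two curves already differ at first order in $a$. Equation~(\ref{largeb}) gives
\be
h_c(a)=(2d-1/g)\,a+O(a^{3/2}),
\label{slope}
\ee
whereas $h_0(a)=-\nu a+O(a^2)$. In one dimension the slope of $h_c$ is $2-\sqrt{\nu^2+4\nu}$.

We can now assign parameters $(b,m)$ and an excess norm density $\rho$ to each point $(a,h)$:
\be
\begin{array}{lll}
h_0<h<h_c:\quad&\bar a(b,m)=a,\quad\bar\eps(b,m)=\eps,\quad m>0,\quad&\rho=0;\\[3pt]
h_c\le h<2da:\quad&\eps_c(b)=\eps,\quad m=0,&\rho=a-a_c(b).
\end{array}
\label{params}
\ee
In the second line $\rho\ge0$, with equality only at $h=h_c$. In both cases these are the conditions for $(b,m)$ to be the unique minimizer in
\be
s(a,\eps)=\min_{b>0,\ m\ge0}\,[\,p(b,m)+b\eps+ma\,].
\label{s}
\ee
We show below that $s$ is the microcanonical entropy per site.

The derivatives $\partial_\eps s=b$ and $\partial_as=m$ are continuous across the curve. At fixed $\eps$, let $a_*$ be the critical density, let $a$ lie slightly below it, and let $\Delta$ be the distance between the corresponding pairs $(b,m)$. Equation~(\ref{hess}) gives $m(a_*-a)\ge c\Delta^2$ and $a_*-a\le C\Delta$. Since $m\le\Delta$, it follows that $m$ is of exact order $a_*-a$, while $m=0$ for $a\ge a_*$. Thus $s$ is continuously differentiable but not twice differentiable on the curve, and the transition is of second order.

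We turn to the isolated lattice. Its microcanonical measure $\mathbb P$ is the uniform probability on the shell
\be
\Sigma=\{\psi:\ |\cA-Na|\le1,\ |\cH-Nh|\le1\},
\ee
whose volume we call $\Omega$. This measure is invariant under Eq.~(\ref{dnls}).

Let $s_N$ and $(b_N,m_N)$ be the minimum and the minimizer in Eq.~(\ref{s}) with $p_N$ in place of $p$. By Eq.~(\ref{hess}) and convexity they exist for large $N$, with $(b_N,m_N)\to(b,m)$ and $s_N-s=O(n^{-1}\ln N)$. From now on $P$ has the parameters $(b_N,m_N)$. The conditions for a minimum read
\be
\av\cE=N\eps,\qquad \rho_N\equiv a-\av\cA/N\ge0,\qquad m_N\rho_N=0,
\label{kkt}
\ee
and $\rho_N\to\rho$. On $\Sigma$ we have $K=N(b_N\eps+m_Na)+O(1)$. Hence, for every event $F$,
\be
\ln\Omega=Ns_N+\ln P(\Sigma)+O(1),\qquad \mathbb P(F)\le C\,\frac{P(F\cap\Sigma)}{P(\Sigma)} .
\label{transfer}
\ee

To describe the localized state we introduce the scales
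\be
\lambda=\frac{2\nu}{d+2}\ln N,\qquad \ell=(N/\lambda)^{1/(d+2)},\qquad v=N/\ell^2=\lambda\ell^d .
\ee
A profile $\sqrt{N/\ell^d}\,f(x/\ell)$ has intensities of order $N^{2/(d+2)}$, up to logarithms. Each occupied site then contributes about $\lambda$ to $\nu V$, whatever the value of $f$. This suggests the energy $vE(f)$, where
\be
E(f)=\int_{\mathbb R^d}|\nabla f|^2+\big|\{f\ne0\}\big| .
\ee
Let $\gamma_d$ be the volume of the unit ball and $j$ the first positive zero of the Bessel function $J_{d/2-1}$. By the Faber--Krahn inequality, the minimum of $E$ at $\int|f|^2=\rho$ is
\be
I(\rho)=\inf_{t>0}\Big[\frac{\rho j^2}{t^2}+\gamma_dt^d\Big]=\frac{d+2}{2}\,\gamma_dr^d,\qquad r=\Big(\frac{2\rho j^2}{d\gamma_d}\Big)^{1/(d+2)} .
\ee
It is attained by the function $f_\rho(z)$ that is proportional to $|z|^{1-d/2}J_{d/2-1}(j|z|/r)$ for $|z|<r$ and vanishes elsewhere. On the lattice this is the droplet
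\be
U_x=\sqrt{N/\ell^d}\,f_\rho(x/\ell),\qquad\text{of radius}\quad R=r\ell=\left[\frac{(d+2)j^2\rho N}{d\,\gamma_d\,\nu\ln N}\right]^{1/(d+2)},
\label{U}
\ee
and $I(\rho)v=\nu\gamma_dR^d\ln N$. For $\rho=0$ we set $U=0$. Finally, let $\theta=(\ln N)^3$, and let $\psi^>$ equal $\psi$ where $|\psi_x|>\theta$ and zero elsewhere.

Our main result is the following description of the equilibrium as $N\to\infty$. It holds for all fixed $d\ge1$, $\nu>0$ and $a>0$, with $b$, $m$ and $\rho$ given by Eq.~(\ref{params}).

(i) {\it If $h_0(a)<h<h_c(a)$, then}
\be
\ln\Omega=Ns_N+O(\ln N),\qquad \mathbb P\Big(\max_xA_x>\frac3m\ln N\Big)\to0 .
\label{gibbs}
\ee

(ii) {\it If $h_c(a)\le h<2da$, then}
\be
\ln\Omega=Ns_N-b\nu\gamma_dR^d\ln N+o(v).
\label{entropy}
\ee
{\it Moreover, for each $\delta>0$ there is $c>0$ such that, for large $N$,}
\be
\mathbb P\Big(\min_{y,\alpha}\sum_x|\psi^>_x-e^{i\alpha}U_{x-y}|^2\ge\delta N\Big)\le e^{-cv}.
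\label{shape}
\ee

(iii) {\it In both cases the background is Gibbsian. The relative entropy of $\mathbb P$ with respect to $P$ is $o(N)$, and for every bounded continuous $\varphi$ the difference $N^{-1}\sum_x\varphi(A_x)-\av{\varphi(A_0)}$ tends to zero in $\mathbb P$-probability.}

For $h>h_c$ and large $N$ we have $m_N=0$, so that $s_N$ depends on $\eps$ alone. The leading dependence of Eq.~(\ref{entropy}) on the excess norm is therefore the droplet term.

To prove these statements we first need lower bounds on $P(\Sigma)$. Appendix~\ref{appS} shows that
\be
P(\Sigma)\ge c/N\qquad\text{if }\rho_N=0 .
\label{low1}
\ee
It also shows that
\be
P(\Sigma)\ge e^{-b\,{\cal C}(\zeta)-o(v)},\qquad {\cal C}(\zeta)=D(\zeta)+2\nu\sum_x\ln(1+|\zeta_x|),
\label{low2}
\ee
for any deterministic fields $\zeta$ with $\|\zeta\|^2=N\rho_N$ and ${\cal C}(\zeta)=O(v)$.

In case (i) we have $m_N\to m>0$, so $\rho_N=0$ for large $N$. The bound $G_{xx}\le1/m_N$ gives $P(\max_xA_x>t)\le Ne^{-m_Nt}$. Equations (\ref{transfer}) and (\ref{low1}) then yield Eq.~(\ref{gibbs}).

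In case (ii) with $\rho>0$ we take $\zeta=\sqrt{N\rho_N}\,U/\|U\|$. The function $f_\rho$ is Lipschitz and is smooth off a sphere, so Riemann sums give $\|U\|^2/N\to\rho$ and $D(\zeta)/v\to\int|\nabla f_\rho|^2$. Each of the $(1+o(1))\gamma_dR^d$ occupied sites contributes at most $(1+o(1))\lambda$ to the second term of ${\cal C}$. Therefore
\be
P(\Sigma)\ge e^{-bI(\rho)v-o(v)} .
\label{low3}
\ee
For $\rho=0$ the same bound follows by building $\zeta$ from $f_{\rho'}$ and letting $\rho'\to0$ after $N\to\infty$.

For the matching upper bound, let $\cG$ be the event that
\be
\#\{x:|\psi_x|>\theta\}\le\frac{v}{\sqrt{\ln\ln N}}\qquad\text{and}\qquad\sum_x\min(A_x,\theta^2)\le\av\cA+\frac N{\ln N}.
\label{good}
\ee
For $\psi\in\cG$, let $S$ be the union of those connected components of $\{|\psi_x|>\theta\}$ that contain a site with $|\psi_x|>2\theta$. Let $\chi$ equal $\psi$ outside $S$ and solve $(b_NL+m_N)\chi=0$ in $S$. The maximum principle gives $|\chi|\le\theta$ in $S$. We define
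\be
u=\psi-\chi,\qquad W=D(u)+\nu\sum_{x\in S}\ln(A_x/\theta^2).
\ee
The first condition in Eq.~(\ref{good}) gives $\|u-\psi^>\|^2\le4\theta^2v=o(N)$. With the second, it shows that
\be
(\rho-o(1))N\le\|u\|^2\le CN\qquad\text{on }\Sigma\cap\cG .
\label{mass}
\ee

Appendices \ref{appP} and \ref{appW} prove that, for every fixed $t>0$,
\be
P(\cG^c)\le e^{-cv\sqrt{\ln\ln N}},\qquad P(\cG\cap\{W\ge tv\})\le e^{-btv+o(v)} .
\label{up}
\ee
Appendix~\ref{appW} also proves two deterministic facts about any sequence of configurations in $\Sigma\cap\cG$ with $N\to\infty$:
\be
\liminf W/v\ge I(\rho),\qquad\text{and}\qquad W/v\to I(\rho)\ \Longrightarrow\ \min_{y,\alpha}\|u-e^{i\alpha}U_{\cdot-y}\|^2=o(N).
\label{det}
\ee
The first fact and Eq.~(\ref{up}) give $P(\Sigma)\le e^{-bI(\rho)v+o(v)}$. With Eqs.~(\ref{transfer}) and (\ref{low3}), this proves Eq.~(\ref{entropy}).

By the second fact, for each $\delta>0$ there is $\eta>0$ such that, for large $N$, every $\psi\in\Sigma\cap\cG$ belonging to the event in Eq.~(\ref{shape}) has $W\ge(I(\rho)+\eta)v$. Equations (\ref{transfer}), (\ref{low3}) and (\ref{up}) then bound the microcanonical probability of that event by $e^{-b\eta v+o(v)}$. This proves (ii).

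In both cases Eq.~(\ref{transfer}) now gives $d\mathbb P/dP\le e^{o(N)}$, which bounds the relative entropy. The exponential concentration estimate (\ref{conc}) therefore carries over to $\mathbb P$ for every smooth $\varphi$ of compact support, since such a function is a linear combination of functions allowed there. The bound $\cA\le Na+1$ extends the conclusion to bounded continuous $\varphi$. This proves (iii).

For the chain of Ref.~\cite{SKSR} the results are especially simple. There $Ns_N=Ns+O(\ln N)$, and for $h>h_c$
\be
\ln\Omega=Ns-(1+o(1))\,|\beta|\,(3\pi^2\rho N)^{1/3}(\nu\ln N)^{2/3},
\ee
\be
U_x=\sqrt{\frac{\rho N}{R}}\cos\frac{\pi x}{2R}\quad(|x|<R),\qquad 2R=\Big(\frac{3\pi^2\rho N}{\nu\ln N}\Big)^{1/3}.
\ee
The profile also converges uniformly. On a ring, $\max|F|^2\le\|F\|^2/N+2\|F\|\sqrt{D(F)}$. We apply this to $F=u-e^{i\alpha}U_{\cdot-y}$, for which $\|F\|^2=o(N)$ and $D(F)=O(v)$ in probability. Since $\sqrt{Nv}=N/\ell$ and $|\psi-u|\le2\theta$, we obtain $\max_x|\psi_x-e^{i\alpha}U_{x-y}|=o(U_0)$ in probability. The largest intensity is thus asymptotic to $2(\rho N)^{2/3}[\nu\ln N/(3\pi^2)]^{1/3}$.

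These results bear on the interpretation of the simulations in Ref.~\cite{SKSR}, where convex amplitude distributions were taken as a sign of non-Gibbsian behavior. Under $P$ the density of $A_x$ is $\av{G_{xx}^{-1}e^{-A/G_{xx}}}$. As a mixture of exponentials it is log-convex in every negative-temperature Gibbs state, so convexity does not indicate localization. Also, by (i) and (ii), an excitation on a bounded number of sites never holds a finite fraction of the norm in equilibrium as $N\to\infty$. Since $R$ grows slowly, narrow peaks on short chains are consistent with this. Our statements concern the invariant measure, and we make no claim about relaxation from a particular initial condition.

For even $n$, reversing the sign of $\psi$ on one sublattice maps $\cH$ at coupling $\nu$ to $-\cH$ at coupling $-\nu$ \cite{BFS}. All our results therefore also hold for $\nu<0$, where they describe condensation at positive temperature.

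In summary, the saturable DNLS remains Gibbsian above its infinite-temperature line up to the curve (\ref{hc}), where it undergoes a second-order transition. Beyond this curve the background stays at the band edge and the excess norm forms the single droplet (\ref{U}). The cubic DNLS places surplus energy on one site. Saturation leads instead to a condensate of surplus norm whose height and width both diverge, although it covers a vanishing fraction of the lattice.

\appendix
\section{Properties of $P$}
\label{appP}

Here $b>0$, $\kappa>0$ and $m\ge0$ may vary independently in a compact set, and $n$ is large. All constants are uniform in these parameters.

{\it Correlation inequality.} Integrating out the phases leaves a density for the amplitudes $|\psi_x|$. It is a product of one-site factors and the partition function of an XY model with couplings $2b|\psi_x||\psi_y|$. In that model the means and covariances of the bond cosines are nonnegative \cite{ginibre}. Hence all mixed second derivatives of the logarithm of the density are nonnegative. The FKG inequality \cite{FKG} then states that increasing functions of the amplitudes have nonnegative covariance. This remains true when the one-site factors are changed.

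{\it Moments.} We show that for integers $1\le q\le cn$
\be
\av{\tr G^q}\le N(Cq^2)^q,\qquad \av{A_x^q}\le(Cq^3)^q .
\label{mom}
\ee
The inequality of arithmetic and geometric means gives $e^{-\kappa V}\le N^{-1}\sum_x(1+A_x)^{-\kappa N}$. Keeping only a spanning tree in $D$, we find $Z\le(\pi/b)^{N-1}\pi/(\kappa N-1)$. Restricting all sites to $|\psi_x|\le1$ gives $Z\ge C^{-N}$. These bounds, used at $\kappa/2$ and $\kappa$ respectively, yield $\av{e^{\kappa V/2}}\le C^N$.

Let $Q$ be a segment of $k\le n$ consecutive sites in a lattice row. It has at least $N/(2k)$ disjoint translates, so the FKG inequality gives
\[
\Big\langle\prod_{x\in Q}(1+A_x)^{\kappa/2}\Big\rangle^{N/(2k)}\le\av{e^{\kappa V/2}}\le C^N .
\]
Given $\psi$, the mean of $\omega_x^{-\kappa/2}$ is $(1+A_x)^{\kappa/2}\Gamma(\kappa/2)/\Gamma(\kappa)$. Thus $\omega_Q=\max_{x\in Q}\omega_x$ satisfies $\av{\omega_Q^{-\kappa k/2}}\le C^k$. By Jensen's inequality, $\av{\omega_Q^{-q}}\le C^q$ whenever $k\ge k_0=\lceil2q/\kappa\rceil$.

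Cut all rows in one direction into segments with $k_0\le k<2k_0$, and delete every bond that does not join consecutive sites of a segment. This lowers $G^{-1}$, as in the Neumann bracketing used for Lifshitz tails \cite{simon}. On a segment,
\[
\|F\|^2\le2k|F_y|^2+2k^2D_Q(F)\qquad\text{for any }y\in Q,
\]
where $D_Q$ contains the bonds of the segment. The corresponding block therefore has an inverse of norm at most $2k/\omega_Q+2k^2/b$. Consequently
\[
\tr G^q\le\sum_Q|Q|\,\big(2|Q|/\omega_Q+2|Q|^2/b\big)^q,
\]
which gives the first bound in Eq.~(\ref{mom}). The second follows from $\av{A_x^q}=q!\av{G_{xx}^q}\le q!\av{\tr G^q}/N$.

{\it Upper bounds on variances.} Put $\omega_x=e^{t_x}$. The negative logarithm of the density of $t$ is, up to a constant,
\[
\sum_x(e^{t_x}-\kappa t_x)+\ln\det(bL+m+e^t).
\]
The determinant is a polynomial in the $e^{t_x}$ whose coefficients are principal minors of $bL+m$. These are nonnegative, so its logarithm is convex in $t$. The Hessian of the whole expression is thus at least the diagonal matrix $\omega$.

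For a density with a strictly convex negative logarithm, the Brascamp--Lieb inequality \cite{BL} bounds $\Var F$ by the mean of $(\nabla F,{\rm Hess}^{-1}\nabla F)$. Here it gives $\Var F\le\sum_x\av{\omega_x(\partial F/\partial\omega_x)^2}$. Since $\omega\le G^{-1}$,
\[
\Var(\tr G)\le\sum_x\av{\omega_x[(G^2)_{xx}]^2}\le\av{\tr(\omega G^4)}\le\av{\tr G^3}.
\]
Conditioning on $\omega$, we obtain
\be
\Var\cA=\av{\tr G^2}+\Var(\tr G)\le CN .
\ee
If $\Phi=\sum_x\varphi(A_x)$ with $|\varphi'|\le1$, then $\cA+\Phi$ and $\cA-\Phi$ are increasing. Their covariance is nonnegative, so $\Var\Phi\le\Var\cA\le CN$. This applies to $V$ and to $\sum_xA_x/(1+A_x)$.

Next consider the linear maps
\be
T_\tau=\exp[(\tau_1+\tau_2L)/2],\qquad\tau\in\mathbb R^2,
\ee
whose real Jacobian is $e^{N(\tau_1+2d\tau_2)}$. Define
\[
X_iF=\partial_{\tau_i}F(T_\tau\psi)|_{\tau=0},\qquad Y_1=X_1K-N,\qquad Y_2=X_2K-2dN .
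\]
Integration by parts, justified by Eq.~(\ref{mom}), gives $\av{Y_iF}=\av{X_iF}$ for the functions used below. We have $\|\nabla K\|\le C\|\psi\|$, and the Hessian of $K$ is bounded. Therefore
\be
\av{Y_i}=0,\qquad\av{Y_i^2}=\av{X_i^2K}\le CN .
\label{Y}
\ee
Because $X_1K=bD+m\cA+\kappa\sum_xA_x/(1+A_x)$, it follows that $\Var D\le CN$. The Hessian of $p_N$ is $N^{-1}$ times the covariance matrix of $(\cE,\cA)$, so its upper bound in Eq.~(\ref{hess}) is proved. At $m=0$ and $\kappa=b\nu$, the identity $\av{Y_1}=0$ reads
\be
\frac{\av\cE}N=\frac1b+\nu\Big\langle\ln(1+A_0)-\frac{A_0}{1+A_0}\Big\rangle .
\label{virial}
\ee

{\it Lower bound on variances.} Define the bounded matrix
\be
M=\frac1N\begin{pmatrix}\av{X_1\cA}&\av{X_2\cA}\\ \av{X_1K}&\av{X_2K}\end{pmatrix}
=\begin{pmatrix}\av\cA/N&\av D/N\\1&2d\end{pmatrix}.
\label{M}
\ee
Its determinant is $2d\av{G_{xy}}$ for $x\sim y$. The expansion of $G$ in the hopping has nonnegative terms, and the one-step term gives
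\[
G_{xy}\ge\frac{b}{(2db+m+\omega_x)(2db+m+\omega_y)} .
\]
By Jensen's inequality $\det M\ge2db/(2db+m+\kappa)^2$, so $M^{-1}$ is bounded.

For $F=\xi_1\cA+\xi_2K$ we have $\Cov(F,Y_i)=N(M^T\xi)_i$. The Cauchy--Schwarz inequality and Eq.~(\ref{Y}) give $\Var F\ge cN|\xi|^2$. This is the lower bound on the Hessian in Eq.~(\ref{hess}).

{\it The limit of $p_N$.} For $m>0$, adding one bond multiplies $\det G^{-1}$ by a factor between $1$ and $1+2b/m$. A torus of side $nn'$ and a union of $n'^d$ tori of side $n$ are both obtained from the same open boxes by adding $d/n$ bonds per site. Their values of $p_N$ therefore differ by at most $(d/n)\ln(1+2b/m)$. Exchanging $n$ and $n'$ shows that $p_N$ is a Cauchy sequence, and letting $n'\to\infty$ gives the same bound for $|p_N-p|$.

By Eq.~(\ref{mom}), $p_N$ is uniformly Lipschitz in $m\ge0$, so convergence extends to $m=0$. Comparing $m$ with $m+1/N$ gives the last bound in Eq.~(\ref{hess}).

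{\it Concentration.} Let $\Phi=\sum_x\varphi(A_x)$ with $0\le\varphi'(A)\le1/(1+A)$, so that $\Phi$ and $V-\Phi$ are increasing. For $|t|\le\kappa/2$ we claim that
\be
\ln\av{e^{t\Phi}}\le t\av\Phi_{\kappa-t}\le t\av\Phi+CNt^2,
\label{mgf}
\ee
where the subscript indicates a changed value of $\kappa$. By convexity, the left side is at most $t$ times the mean of $\Phi$ in the measure tilted by $e^{t\Phi}$. A further tilt by $e^{t(V-\Phi)}$ produces the measure with parameter $\kappa-t$. By the FKG inequality this raises the mean of $\Phi$ if $t>0$ and lowers it if $t<0$, which proves the first inequality. The second follows from $|\partial_\kappa\av\Phi|=|\Cov(\Phi,V)|\le CN$. Hence
\be
P(|\Phi-\av\Phi|\ge\eta N)\le2e^{-c\eta^2N},\qquad0<\eta\le1 .
\label{conc}
\ee

Taking $\varphi=\min(A,\theta^2)/(1+\theta^2)$ shows that the second condition in Eq.~(\ref{good}) fails with probability at most $2\exp[-cN/(\ln N)^{14}]$.

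For the first condition take $\varphi=\max\{0,\ln[(1+A)/(1+\ln^4N)]\}$. This is at most $(A/\ln^4N)^q$ for every $q\ge1$. With $q=\lceil\ln N\rceil$, Eq.~(\ref{mom}) gives $\av\Phi_{\kappa/2}\to0$. Equation~(\ref{mgf}) then gives $\av{e^{\kappa\Phi/2}}\le2$. Each site with $|\psi_x|>\theta$ contributes at least $\ln\ln N$ to $\Phi$, so Markov's inequality completes the proof of the first bound in Eq.~(\ref{up}).

{\it Large $b$.} Let $m=0$ and $\kappa=b\nu>4$. The constants in this paragraph do not depend on $b$. Given the other components of $\omega$, the density of $\omega_x$ is proportional to
\[
\omega_x^{\kappa-2}e^{-\omega_x}\,\frac{\omega_x}{\omega_x+c_x}
\]
for some $c_x\ge0$. The last factor is nondecreasing, so $\omega_x$ stochastically dominates a gamma variable of shape $\kappa-1$. Together with $\av{\omega_x^2}\le\kappa(\kappa+1)$, this gives
\[
\av{(\omega_x-\kappa)^2}\le3\kappa,\qquad\av{\tr G^2}\le N\av{\omega_x^{-2}}\le CN\kappa^{-2}.
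\]
The resolvent identity gives
\[
|\tr G-\tr(bL+\kappa)^{-1}|\le\kappa^{-1}\big[\tr G^2\,\tr(\omega-\kappa)^2\big]^{1/2}.
\]
Moreover, the average in Eq.~(\ref{virial}) lies between $0$ and $\av{A_0^2}/2\le\av{\tr G^2}/N$. Therefore
\be
a_c(b)=g/b+O(b^{-3/2}),\qquad\eps_c(b)=1/b+O(b^{-2}).
\label{largeb}
\ee

\section{Properties of $\Sigma$}
\label{appS}

We prove Eqs.~(\ref{low1}) and (\ref{low2}) by moving typical configurations onto the shell with the maps $F_\tau\psi=T_\tau\psi+\zeta$. For Eq.~(\ref{low1}) take $\zeta=0$ and $w=\sqrt N$. For Eq.~(\ref{low2}) take $w=N^{3/5}+v$, so that $w=o(N)$ and $w^2/N=o(v)$. By Eq.~(\ref{kkt}), $m_N=0$ whenever $\zeta\ne0$.

Equation (\ref{mom}) with $q=5$ gives $\av{\|G\|}\le CN^{1/5}$, and hence $\av{|(\psi,\zeta)|^2}\le CN^{6/5}$. Since $b_NL\le G^{-1}$, we also have $\av{|(\psi,L\zeta)|^2}\le D(\zeta)/b_N$. By Chebyshev's inequality there is a set $B$ with $P(B)\ge1/2$ on which $\cA$, $D$, $K$, $Y_1$ and $Y_2$ lie within $C\sqrt N$ of their means, and
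\[
|(\psi,\zeta)|\le Cw,\qquad|(\psi,L\zeta)|\le C\sqrt v .
\]

Let $\psi\in B$ and $|\tau|\le r_0w/N$, where the constant $r_0$ is chosen below. The second $\tau$-derivatives of $\cA(T_\tau\psi)$ and $K(T_\tau\psi)$ are $O(N)$, so
\be
\binom{\cA}{K}(T_\tau\psi)=\binom{\cA}{K}(\psi)+NM\tau+O(w^2/N).
\label{taylor}
\ee
Using $\|L\zeta\|^2\le4dD(\zeta)=O(v)$, we find
\[
(T_\tau\psi,\zeta)=e^{\tau_1/2}(\psi,\zeta)+O(w\sqrt{v/N}),\qquad
(T_\tau\psi,L\zeta)=(\psi,L\zeta)+O(w\sqrt{v/N})=o(v).
\]
For complex $z$ and $z'$ one has $|\ln(1+|z+z'|^2)-\ln(1+|z|^2)|\le2\ln(1+|z'|)$. It follows that
\be
|K(F_\tau\psi)-K(T_\tau\psi)|\le b_N{\cal C}(\zeta)+o(v),
\label{shift}
\ee
and the left side is zero when $\zeta=0$.

Combining these estimates with Eq.~(\ref{kkt}) gives
\[
\binom{\cA}{K}(F_\tau\psi)=N\binom{a}{b_N\eps+m_Na}+NM\tau+{\cal R}(\tau),\qquad|{\cal R}(\tau)|\le C_0w .
\]
The remainder ${\cal R}$ is continuous in $\tau$. All errors that depend on $r_0$ are $o(w)$, so $C_0$ can be taken independent of $r_0$ once $N$ is large.

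Choose $r_0\ge2C_0\|M^{-1}\|$. By Brouwer's theorem the map $\tau\mapsto-M^{-1}{\cal R}(\tau)/N$ has a fixed point with $|\tau|\le r_0w/(2N)$. At this point $F_\tau\psi$ has exactly $\cA=Na$ and $\cH=Nh$. Both quantities have $\tau$-derivatives of size $O(N)$, so $F_\tau\psi\in\Sigma$ throughout a disk of radius $c/N$ about the fixed point.

By Fubini's theorem there is then a single $\tau$ with $|\tau|\le r_0w/N$ for which the set $B_\tau=\{\psi\in B:F_\tau\psi\in\Sigma\}$ has $P(B_\tau)\ge c/w^2$. Changing variables,
\[
P(\Sigma)\ge\int_{B_\tau}\exp\big[N(\tau_1+2d\tau_2)+K(\psi)-K(F_\tau\psi)\big]\,P(d\psi).
\]
The second row of $M$ is $(1,2d)$, so the Jacobian cancels the linear term in Eq.~(\ref{taylor}). For $\zeta=0$ and $w=\sqrt N$ the exponent is $O(1)$, which gives Eq.~(\ref{low1}). In the other case Eq.~(\ref{shift}) shows that it is at least $-b\,{\cal C}(\zeta)-o(v)$, which gives Eq.~(\ref{low2}).

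\section{Properties of $W$}
\label{appW}

{\it Tail bound.} Fix a nonempty set $S$ with $k$ connected components and $|S|\le v/\sqrt{\ln\ln N}$. Condition on $\psi$ outside $S$, with $|\psi|\le\theta$ at the neighbors of $S$. This fixes $\chi$, and the quadratic part of $K$ splits into its values at $\chi$ and at $u$. The conditional density of $u$ is proportional to
\[
e^{-b_ND(u)-m_N\|u\|^2}\prod_{x\in S}(1+|\chi_x+u_x|^2)^{-\kappa},\qquad\kappa=b_N\nu .
\]
Restricting to $|u_x|\le1$ bounds its normalization below by $(c\theta^{-2\kappa})^{|S|}$. The conditional density is therefore at most $C^{|S|}e^{-b_NW}$.

On the event $S(\psi)=S$ we have $W\ge D(u)$. Also, each component $Q$ contains a site with $|u_x|>\theta$, joined to the complement of $S$ by a path of at most $|Q|$ bonds. The bonds touching $Q$ thus contribute at least $\theta^2/|Q|$ to $D(u)$. Summing over components gives $|S|+D(u)\ge2\theta k$. Hence, for fixed $0<\eta<1/2$ and large $N$,
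\[
N^k\le e^{|S|+\eta b_ND(u)} .
\]
Keeping only a spanning forest rooted outside $S$ gives $\int e^{-\eta b_ND(u)}du\le[\pi/(\eta b_N)]^{|S|}$. Altogether,
\[
\big\langle{\bf 1}_{\{S(\psi)=S\}}\,e^{(1-2\eta)b_NW}\big\rangle\le N^{-k}(C/\eta)^{|S|}.
\]
At most $C^i$ connected sets of size $i$ contain a given site. There are therefore at most $N^kC^i$ sets of size $i$ with $k$ components. Summing over $k\le i=o(v)$, and including the empty set, we get
\[
\av{{\bf 1}_\cG\,e^{(1-2\eta)b_NW}}\le e^{o(v)} .
\]
Markov's inequality, followed by $\eta\to0$, gives the second bound in Eq.~(\ref{up}).

{\it Passage to the continuum.} To prove Eq.~(\ref{det}) we may assume $W=O(v)$. We modify $u$ in three steps. Write $\Pi_\sigma z=(|z|-\sigma)_+\,z/|z|$. This map is $1$-Lipschitz on $\mathbb C$ and moves each point by at most $\sigma$.

First let $u'=\Pi_\sigma u$ with $\sigma=\sqrt{N/\ell^d}/\ln N$. Then $\|u-u'\|^2\le\sigma^2v=o(N)$ and $D(u')\le D(u)$. On the support of $u'$ we have $|\psi_x|\ge\sigma-\theta$, so $\nu\ln(A_x/\theta^2)\ge(1-o(1))\lambda$ there. All other terms of $W$ are nonnegative, and hence
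\be
D(u')+\lambda\,|\operatorname{supp}u'|\le W+o(v).
\label{step1}
\ee

Second, we open the torus. By averaging over translations we can choose $d$ coordinate hyperplanes such that the sites within distance $\sqrt{n\ell}$ of them carry only $o(N)$ of $\|u'\|^2$. Multiply $u'$ by a cutoff that vanishes on these hyperplanes and rises linearly to one over that distance. This increases $\sqrt{D}$ by at most $C\sqrt{N/(n\ell)}=o(\sqrt v)$. The result $u''$, extended by zero to $\mathbb Z^d$, still obeys Eq.~(\ref{step1}).

Third, assign the value $\sqrt{\ell^d/N}\,u''_x$ to the point $x/\ell$. Let $\bar f$ be the piecewise constant interpolant and $\tilde f$ the multilinear one. Then
\[
\int|\bar f|^2=\frac{\|u''\|^2}N,\qquad|\{\bar f\ne0\}|=\frac{\lambda|\operatorname{supp}u''|}v,\qquad
\int|\nabla\tilde f|^2\le\frac{D(u'')}v,\qquad\int|\tilde f-\bar f|^2\le\frac C{\ell^2}.
\]
Put $f=\Pi_{\ell^{-1/2}}\tilde f$. By Chebyshev's inequality, $|\{f\ne0\}|\le|\{\bar f\ne0\}|+C/\ell$. The support of $\tilde f$ has bounded measure, so $f-\bar f\to0$ in $L^2$. We have thus constructed a compactly supported Lipschitz function with
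\be
\int|f|^2=\|u\|^2/N+o(1),\qquad E(f)\le W/v+o(1).
\label{cont}
\ee

{\it Identification of the droplet.} Let $O$ be an open set of volume $\gamma_dt^d$, and let $\delta(O)$ be the minimum of $|O\triangle B|/|O|$ over balls $B$ of radius $t$. The quantitative Faber--Krahn inequality \cite{BDV} states that
\be
\int|\nabla f|^2\ge\frac{j^2+c_d\,\delta(O)^2}{t^2}\int|f|^2\qquad\text{for all }f\in H_0^1(O),
\label{FK}
\ee
with $c_d>0$. For $d=1$ it follows directly by considering the longest interval of $O$. Taking $O=\{f\ne0\}$ gives $E(f)\ge I(\int|f|^2)$. With Eqs.~(\ref{mass}) and (\ref{cont}), this proves the first statement in Eq.~(\ref{det}).

Suppose now that $W/v\to I(\rho)$. Since $I$ is continuous and strictly increasing, $\int|f|^2\to\rho$. This finishes the case $\rho=0$.

For $\rho>0$, Eq.~(\ref{FK}) forces $t\to r$ and $\delta(O)\to0$. After translations, $|O\triangle B_r|\to0$, where $B_r$ is the ball of radius $r$ about the origin. The functions $f$ are bounded in $H^1$, and hence in $L^q$ for some $q>2$. Their $L^2$ norm outside $B_r$ therefore tends to zero.

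By Rellich's theorem every subsequence has a further subsequence that converges in $L^2(\mathbb R^d)$ and weakly in $H^1$. The limit vanishes outside $B_r$, so it lies in $H_0^1(B_r)$. It has squared norm $\rho$ and Dirichlet integral at most $I(\rho)-\gamma_dr^d=\rho j^2/r^2$. The lowest Dirichlet eigenvalue of the ball is simple, so the limit is $e^{i\alpha}f_\rho$ for some $\alpha$.

Finally, $f_\rho$ is Lipschitz with compact support. Rounding its center to the lattice and sampling it change it by $o(1)$ in $L^2$. Undoing the scaling gives the second statement in Eq.~(\ref{det}).

\end{document}
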